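\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\er{{\mathbb R}}
\def\conv{\mathrm{conv}}
\def\de{\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of Sudakov-type minoration\\ for log-concave vectors
\thanks{AMS 2020 Classification: Primary 60E15; Secondary 52A23, 94A17\newline
Keywords: log-concave random vectors, Sudakov minoration, relative entropy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Lata{\l}a's lower bound for the supremum of $\exp(e^p)$ linear functionals of a
log-concave vector that are separated in $L_p$. Log-concavity enters only through Borell's moment inequality and
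the displacement convexity of entropy, and no isoperimetric estimate is needed. The same method shows that
$\exp(p^2)$ functionals are always enough, which Lata{\l}a proved for unconditional vectors.
\end{abstract}

\section{Introduction and formulation of the results}

Let $X$ be a random vector in $\er^d$ and write $X_t:=\langle t,X\rangle$. Many questions about norms of random
vectors come down to estimating the mean width
\[
W(T):=\Ex\sup_{t,s\in T}(X_t-X_s)
\]
of a set $T\subset\er^d$. If $T$ has at most $e^p$ points, a union bound shows that $W(T)$ is at most a constant
times the largest of the numbers $\|X_t-X_s\|_p$. A Sudakov-type minoration goes in the opposite direction. It says
that for a sufficiently numerous set $T$ the condition
\begin{equation}
\label{sep}
\|X_t-X_s\|_p\geq A>0\quad\mbox{for all distinct }t,s\in T
\end{equation}
forces
\begin{equation}
\label{min}
W(T)\geq \frac{1}{C}A.
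\end{equation}

Throughout, $X$ is \emph{log-concave}: its law $\mu$ satisfies
$\mu(\lambda K+(1-\lambda)L)\geq\mu(K)^{\lambda}\mu(L)^{1-\lambda}$ for all compact sets $K,L$ and $0<\lambda<1$.
The following problem was posed by Lata{\l}a \cite{La2} and by Mendelson, Milman and Paouris \cite{MMP}.

\begin{conj}
\label{conj}
For log-concave $X$, $p\geq 1$ and $|T|\geq e^p$, condition \eqref{sep} implies \eqref{min} with a universal
constant $C$.
\end{conj}

For Gaussian vectors this is Sudakov's inequality \cite{Su}, and for product measures it is due to Talagrand
\cite{Ta1,Ta2} and Lata{\l}a \cite{La1}. The main theorem of \cite{La2} on arbitrary log-concave vectors
(Theorem 3.6 there) gives the implication for $|T|\geq e^{e^p}$. Its proof extracts almost orthogonal differences
from $T$ and then applies Eldan's bound \cite{El} in the Kannan--Lov\'asz--Simonovits problem. Today one could quote
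the dimension-free bound \cite{BKL} instead, but the argument would still rest on a deep isoperimetric theorem.

For unconditional vectors, Theorem 4.3 of \cite{La2} needs only $|T|\geq e^{p^2}$. Its proof uses in addition the
minorations for Bernoulli and exponential processes and several moment estimates for them. Bednorz, Martynek and
Meller \cite{BMM} have recently proposed a considerably longer argument for the whole of Conjecture \ref{conj} in
the unconditional class.

Our aim is to obtain both theorems of Lata{\l}a by one simple method. In Section 2 we recall the classical facts
that we use. In Section 3 we show that \eqref{sep} implies \eqref{min} for $|T|\geq e^{e^p}$ (Theorem \ref{main}).
The idea is to pass to a subset $S$ of $T$ that maximizes the sum of a multiple of $\log|S|$ and the squared
$L_2$-distance from the origin to $\conv(S)$. Half of such a set turns out to lie in an $L_p$-ball of radius
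$CW(T)$. In Section 4 we replace the $L_2$-norm by the Laplace transform and reach $|T|\geq e^{p^2}$ for all
log-concave vectors (Theorem \ref{square}). This contains both theorems of \cite{La2} and appears to be new.
No reduction to symmetric or isotropic vectors is required. We do not settle Conjecture \ref{conj} itself.

Several ideas come from elsewhere. Above all, we use the comparison of weak and strong moments recently proved by
Zhang \cite{Zh}. The form we need, Proposition \ref{ws}, takes less than a page, so we prove it in full. That proof
is Zhang's argument, shortened by using only midpoints and giving up the sharp constant; see \cite{Zh} also for the
origin of its resampling step. Couplings with bounded mutual information were studied earlier in \cite{BWO} and were
connected with minoration by Liu \cite{Li}. Our choice of $S$ is an energy increment argument, and a selection of
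this kind, with a combinatorial potential, occurs in \cite[Section 4]{BMM}. Relating packings to convex hulls by
means of Hilbertian or uniformly convex geometry is familiar from the duality of entropy numbers \cite{BPST,AMST}.
The use of exponential tilts to study $L_p$-norms follows Klartag and Milman \cite{KM}. What we add is the passage
from the moment comparison to minoration, starting with Lemma \ref{half}.

\medskip

\noindent
{\bf Notation.} For a real random variable $\xi$ we put $\|\xi\|_p:=(\Ex|\xi|^p)^{1/p}$, and
$d_p(s,t):=\|X_s-X_t\|_p$. A set $T$ has cardinality $|T|$ and convex hull $\conv(T)$. Observe that $W(T)$ does not
change if $T$ is translated or replaced by $\conv(T)$, and that $d_1(s,t)\leq W(T)$ for $s,t\in\conv(T)$.
The symbol $C$ stands for universal constants that may vary from line to line, while $C_1,C_2,\ldots$ are universal
and fixed.

\section{Classical facts}

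Linear images of log-concave measures are log-concave, and so are their exponential tilts, that is, the probability
measures proportional to $e^{\langle v,x\rangle}\de\mu(x)$. We begin with Borell's inequality for moments.

\begin{lem}
\label{borell}
There is $C_1\geq 1$ such that every real log-concave random variable $\xi$ satisfies
\[
\|\xi\|_q\leq C_1\frac{q}{p}\|\xi\|_p<\infty\quad\mbox{for }q\geq p\geq 1.
\]
Consequently, if $p\geq 1$ and $\|\xi\|_p\leq p/(2eC_1)$, then $\Ex e^{|\xi|}\leq e^p$.
\end{lem}

\begin{proof}
For the first part see \cite{Bo} and \cite[Theorem 2.4.6]{BGVV}. In the second part it gives
$\|\xi\|_k\leq\max\{k,p\}/(2e)$ for $k=1,2,\ldots$. Since $k!\geq (k/e)^k$, the exponential series yields
$\Ex e^{|\xi|}\leq e^{p/(2e)}+\sum_{k\geq 1}2^{-k}\leq e^p$.
\end{proof}

The relative entropy of two probability measures is $H(\nu|\mu):=\int\log\frac{\de\nu}{\de\mu}\de\nu\geq 0$, and it
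is infinite if $\nu$ has no density with respect to $\mu$. Let $\theta$ take values in a finite set $B$ with
probabilities $\pi_b$, and let $Z$ be a random vector with law $\rho$ and with conditional law $\rho_b$ given
$\theta=b$. (Indices with $\pi_b=0$ are always omitted.) The mutual information
$I(\theta;Z):=\sum_b\pi_bH(\rho_b|\rho)$ is at most $\log|B|$. We will use the chain rule, the Gibbs inequality and
the data processing inequality, cf.\ \cite{PW}:
\begin{gather}
\label{chain}
\sum_b\pi_bH(\rho_b|\mu)=I(\theta;Z)+H(\rho|\mu),
\\
\label{gibbs}
\int f\de\nu\leq H(\nu|\mu)+\log\int e^f\de\mu\quad\mbox{for }f\in L_1(\nu),
\\
\label{data}
I(\theta;Y)\leq I(\theta;Z)\quad\mbox{if $\theta$ and $Y$ are independent given $Z$}.
\end{gather}

The last fact is McCann's displacement convexity \cite{Mc}, the entropic form of the Pr\'ekopa--Leindler inequality.
For general log-concave reference measures it can be found in \cite[Section 9.4]{AGS}. The coupling in question is
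the optimal one for the quadratic cost.

\begin{lem}
\label{mccann}
Let $\mu$ be a log-concave probability measure on $\er^d$ and let $\nu_0,\nu_1$ be probability measures with bounded
densities with respect to $\mu$. There are random vectors $Y_0,Y_1$ with laws $\nu_0,\nu_1$ such that the law $\rho$
of $(Y_0+Y_1)/2$ satisfies
\[
H(\rho|\mu)\leq\frac12H(\nu_0|\mu)+\frac12H(\nu_1|\mu).
\]
\end{lem}

\section{Minoration for arbitrary log-concave vectors}

We first prove a version of Zhang's inequality \cite{Zh}.

\begin{prop}
\label{ws}
Let $X$ be log-concave, $B\subset\er^d$ be finite and nonempty, and $p\geq 1$. Then
\[
\Big\|\max_{b\in B}|X_b|\Big\|_p\leq 4\,\Ex\max_{b\in B}|X_b|+8eC_1\max_{b\in B}\|X_b\|_p.
\]
\end{prop}

\begin{proof}
We may assume that $B=-B$ and, by homogeneity, that $\max_b\|X_b\|_p=p/(2eC_1)$. Then $\Ex e^{X_b}\leq e^p$ for
$b\in B$ by Lemma \ref{borell}. Let $\mu$ be the law of $X$, $F(x):=\max_{b\in B}\langle b,x\rangle$ and
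$M:=\Ex F(X)$. It is enough to show that if $u>0$, $\mu(D)\geq e^{-u}$ and $\nu:=\mu(\,\cdot\,|D)$, then
\begin{equation}
\label{cond}
\int F\de\nu\leq 4M+p+3u.
\end{equation}
Indeed, the set $\{F>4M+p+3u\}$ must then have measure less than $e^{-u}$ for every $u>0$, whence
$\|F(X)\|_p\leq 4M+p+3\Gamma(p+1)^{1/p}\leq 4M+4p$.

Note that $H(\nu|\mu)\leq u$. Order the set $B$, and let $\pi$ be the distribution under $\nu$ of the first $b$ with
$\langle b,x\rangle=F(x)$. For $\rho\in\{\mu,\nu\}$ and $r\geq 0$ define
\[
w_\rho(r):=\sup\big\{\Ex\langle\theta,Y\rangle\colon\ \theta\sim\pi,\ Y\sim\rho,\ I(\theta;Y)\leq r\big\}.
\]
Then $|w_\mu(r)|\leq M$ for all $r$, and $w_\nu(r)=\int F\de\nu$ for $r\geq\log|B|$. If $(\theta,Y)$ is admissible
for $w_\nu(2u)$ and has conditional laws $\nu_b$, then \eqref{gibbs} and \eqref{chain} give
$\Ex\langle\theta,Y\rangle\leq\sum_b\pi_b(H(\nu_b|\mu)+p)\leq 3u+p$. Thus
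\begin{equation}
\label{start}
w_\nu(2u)\leq 3u+p.
\end{equation}

We claim that
\begin{equation}
\label{incr}
w_\mu(r-2u)+w_\nu(r+u)\leq w_\mu(r)+w_\nu(r)\quad\mbox{for }r\geq 2u.
\end{equation}
Take two pairs admissible for the terms on the left, with conditional laws $\mu_b$ and $\nu_b$. These laws have
bounded densities with respect to $\mu$, and by \eqref{chain},
\[
\sum_b\pi_bH(\mu_b|\mu)\leq r-2u,\qquad \sum_b\pi_bH(\nu_b|\mu)\leq r+2u.
\]
Realize the pairs as $(\theta,Y_0)$ and $(\theta,Y_1)$, where given $\theta=b$ the vectors $Y_0\sim\mu_b$ and
$Y_1\sim\nu_b$ are coupled as in Lemma \ref{mccann}. By that lemma and \eqref{chain}, the midpoint
$Z:=(Y_0+Y_1)/2$ satisfies $I(\theta;Z)\leq r$. Now draw $\theta'$ from the conditional law of $\theta$ given $Z$,
independently of $(Y_0,Y_1)$ given $Z$. Then $(\theta',Z)$ is distributed as $(\theta,Z)$, and
$I(\theta';Y_i)\leq r$ for $i=0,1$ by \eqref{data}. Therefore
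\begin{align*}
\Ex\langle\theta,Y_0\rangle+\Ex\langle\theta,Y_1\rangle
&=2\Ex\langle\theta,Z\rangle=2\Ex\langle\theta',Z\rangle
\\
&=\Ex\langle\theta',Y_0\rangle+\Ex\langle\theta',Y_1\rangle\leq w_\mu(r)+w_\nu(r),
\end{align*}
which proves \eqref{incr}. Adding these inequalities for $r=2u,3u,\ldots,nu$ we get
\[
w_\nu((n+1)u)-w_\nu(2u)\leq w_\mu(nu)+w_\mu((n-1)u)-w_\mu(u)-w_\mu(0)\leq 4M.
\]
For large $n$ this and \eqref{start} give \eqref{cond}.
\end{proof}

The next lemma is the link with minoration. It says that a point close to the convex hull of every large subset of
$S$ is close to half of the points of $S$. Put $C_2:=2\log(8C_1)$.

\begin{lem}
\label{half}
Let $X$ be log-concave, $p\geq 1$, $S\subset\er^d$ be finite with $W(S)\leq 1$, and $z\in\conv(S)$. Suppose that for
every $S'\subset S$ with $|S'|\geq e^{-C_2p}|S|$ there is $z'\in\conv(S')$ such that $d_p(z,z')\leq\delta$. Then
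$d_p(t,z)\leq C(1+\delta)$ for at least half of the points $t\in S$.
\end{lem}

\begin{proof}
Choose one $z'$ for each such $S'$, let $B$ consist of the differences $z'-z$, and put
$F(x):=\max_{b\in B}|\langle b,x\rangle|$. We have $\Ex F(X)\leq W(S)\leq 1$, so $\|F(X)\|_p\leq C(1+\delta)$ by
Proposition \ref{ws}.

For any $x$ the half-space $\{t\colon\langle t-z,x\rangle>F(x)\}$ contains none of the points $z'$. Being convex, it
contains fewer than $e^{-C_2p}|S|$ points of $S$. Using this for $x=\pm X$ we obtain
\[
\sum_{t\in S}\Pr\big(|X_t-X_z|>F(X)\big)\leq 2e^{-C_2p}|S|.
\]
Hence at least half of the summands do not exceed $4e^{-C_2p}\leq(4C_1)^{-2p}$. For the corresponding points $t$ the
Cauchy--Schwarz inequality and Lemma \ref{borell} give
\[
d_p(t,z)\leq\|F(X)\|_p+\frac{1}{4C_1}d_{2p}(t,z)\leq\|F(X)\|_p+\frac12d_p(t,z),
\]
that is, $d_p(t,z)\leq 2\|F(X)\|_p$.
\end{proof}

We can now prove Lata{\l}a's theorem.

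\begin{thm}
\label{main}
Let $X$ be a log-concave vector in $\er^d$ and $p\geq 1$. If $T\subset\er^d$ satisfies \eqref{sep} and
$|T|\geq e^{e^p}$, then $W(T)\geq A/C$.
\end{thm}

\begin{proof}
After passing to a subset, translating and rescaling, we may assume that $T$ is finite, $0\in T$ and $W(T)=1$. We
have to show that $A\leq C$. By Lemma \ref{borell} the function $\Phi(v):=\Ex X_v^2$ satisfies
$0\leq\Phi\leq 4C_1^2$ on $\conv(T)$. For nonempty $S\subset T$ let $z(S)$ be a minimizer of $\Phi$ on $\conv(S)$.
Choose $S$ that maximizes
\[
\Phi(z(S))+\kappa\log|S|,\quad\mbox{where }\kappa:=8C_1^2e^{-p},
\]
and put $z:=z(S)$. Comparing $S$ with $T$ we get $\log(|T|/|S|)\leq e^p/2$, so $|S|\geq 3$.

Let $S'\subset S$, $|S'|\geq e^{-C_2p}|S|$ and $z':=z(S')$. Since $z$ minimizes $\Phi$ on the segment $[z,z']$, we
have $\Ex X_z(X_{z'}-X_z)\geq 0$. Together with the maximality of $S$ this gives
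\[
d_2(z,z')^2\leq\Phi(z')-\Phi(z)\leq\kappa C_2p.
\]
By Lemma \ref{borell}, $d_p(z,z')\leq C_1p\,d_2(z,z')\leq Cp^{3/2}e^{-p/2}\leq C$. Lemma \ref{half} now provides
distinct points $s,t\in S$ within $d_p$-distance $C$ of $z$, and so $A\leq d_p(s,t)\leq 2C$.
\end{proof}

\section{Sets of cardinality $e^{p^2}$}

The proof above loses a factor $p$ when it passes from $d_2$ to $d_p$. To do better we replace $\Phi$ by the
logarithmic Laplace transform, which is uniformly convex with respect to $d_p$ in the following sense.

\begin{lem}
\label{convex}
Let $X$ be log-concave, $p\geq 1$, $\beta>0$ and $\Lambda(v):=\log\Ex e^{\beta X_v}$. Let $K\subset\er^d$ be a
convex set such that $\Ex e^{\beta|X_v|}\leq e^p$ for all $v\in K$. If $z$ minimizes $\Lambda$ on $K$, then
\[
d_p(z,z')\leq C\frac{p}{\beta}\big(e^{\Lambda(z')-\Lambda(z)}-1\big)^{1/2}\quad\mbox{for }z'\in K.
\]
\end{lem}

\begin{proof}
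Put $m:=(z+z')/2$ and $\xi:=(X_{z'}-X_z)/2$. Let $\tilde{\Ex}$ be the expectation with respect to the probability
measure $e^{\beta X_m-\Lambda(m)}\de\Pr$, under which $\xi$ is still log-concave. Since both $\Lambda(m)$ and
$\Lambda(z')$ are at least $\Lambda(z)$,
\[
1+\frac{\beta^2}{2}\tilde{\Ex}\xi^2\leq\tilde{\Ex}\cosh(\beta\xi)
=\frac{e^{\Lambda(z)}+e^{\Lambda(z')}}{2e^{\Lambda(m)}}\leq e^{\Lambda(z')-\Lambda(z)}.
\]
On the other hand, by the Cauchy--Schwarz inequality and Lemma \ref{borell},
\[
\|\xi\|_p\leq\Big(\Ex\big(|\xi|^{2p}e^{\beta X_m}\big)\,\Ex e^{-\beta X_m}\Big)^{1/(2p)}
\leq e\big(\tilde{\Ex}|\xi|^{2p}\big)^{1/(2p)}\leq eC_1p\big(\tilde{\Ex}\xi^2\big)^{1/2}.
\]
As $d_p(z,z')=2\|\xi\|_p$, the assertion follows.
\end{proof}

Repeating the selection of $S$ with this function we can reduce the diameter of a set.

\begin{prop}
\label{shrink}
Let $X$ be log-concave and $p,R\geq 1$. Let $T\subset\er^d$ be a nonempty finite set with $W(T)\leq 1$ and with
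$d_p$-diameter at most $R$. Then some $T'\subset T$ with $|T'|\geq\exp(-3C_2R^2p^2)|T|$ has $d_p$-diameter at most
$C_3$, where $C_3\geq 1$ is universal and in particular independent of $R$.
\end{prop}

\begin{proof}
Translate $T$ so that $0\in T$, and define $\Lambda$ as in Lemma \ref{convex} with $\beta:=p/(2eC_1R)$. For
$v\in\conv(T)$ Lemma \ref{borell} gives $\Ex e^{\beta|X_v|}\leq e^p$, and hence $|\Lambda(v)|\leq p$. Let now $z(S)$
be a minimizer of $\Lambda$ on $\conv(S)$, and choose a nonempty $S\subset T$ that maximizes
\[
\Lambda(z(S))+\frac{1}{C_2R^2p}\log|S|.
\]
Comparison with $T$ shows that $\log(|T|/|S|)\leq 2C_2R^2p^2$. If $S'\subset S$ and $|S'|\geq e^{-C_2p}|S|$, then
$\Lambda(z(S'))-\Lambda(z(S))\leq R^{-2}$, so Lemma \ref{convex} with $K=\conv(S)$ yields
\[
d_p(z(S),z(S'))\leq CR\big(e^{R^{-2}}-1\big)^{1/2}\leq C.
\]
By Lemma \ref{half} at least half of $S$ lies in a $d_p$-ball of universal radius. We take this part for $T'$ and
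note that $\log 2\leq C_2R^2p^2$.
\end{proof}

It remains to apply the proposition along the powers of two.

\begin{thm}
\label{square}
Let $X$ be a log-concave vector in $\er^d$ and $p\geq 1$. If $T\subset\er^d$ satisfies \eqref{sep} and
$|T|\geq e^{p^2}$, then $W(T)\geq A/C$.
\end{thm}

\begin{proof}
As before we may assume that $T$ is finite and $W(T)=1$. We construct sets $T=T_0\supset T_1\supset\ldots$ such that
$T_j$ has $d_{2^j}$-diameter at most $C_3$. For $j=0$ this holds because $d_1\leq W(T)$ on $T$. Once $T_{j-1}$ is
chosen, its $d_{2^j}$-diameter is at most $R:=2C_1C_3$ by Lemma \ref{borell}, and Proposition \ref{shrink} with
exponent $2^j$ provides $T_j$. With $C_4:=4C_2R^2$ we have
\[
\log\frac{|T|}{|T_j|}\leq 3C_2R^2\sum_{i=1}^j4^i=C_4(4^j-1).
\]
Let $j\geq 0$ be the largest integer for which $C_4(4^j-1)<p^2$. Then $T_j$ contains two distinct points $s,t$, and
$p\leq q:=2^{j+1}\sqrt{C_4}$. By Lemma \ref{borell},
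\[
A\leq d_q(s,t)\leq 2C_1\sqrt{C_4}\,d_{2^j}(s,t)\leq 2C_1C_3\sqrt{C_4}.\qedhere
\]
\end{proof}

\begin{rem}
Applying Theorem \ref{square} to a maximal separated subset gives a bound on covering numbers: for any log-concave
vector $X$ and $p\geq 1$, every nonempty bounded set $T\subset\er^d$ can be covered by at most $e^{p^2}$ closed
$d_p$-balls of radius $CW(T)$.
\end{rem}

\end{document}
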